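\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Remark}{Remark}

\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}

\begin{document}

\title{On the $C^2$ closing lemma for geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a closed Riemannian manifold of any dimension, we create a closed geodesic through a given open set of unit vectors by a $C^2$-small conformal change of the metric together with a $C^2$-small magnetic potential. The magnetic term is not needed when no geodesic joins the open set to its opposite. This proves the Riemannian $C^2$ closing lemma for every metric with a non-zero Killing field. The purely Riemannian statement for arbitrary metrics is not obtained.
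\smallskip

\noindent
\emph{Mathematics Subject Classification:} 37C25, 53D25, 53C22.\\
\emph{Keywords:} Closing lemma, geodesic flow, magnetic flow, pseudo-orbit.
\end{abstract}

\section{Introduction}

The closing problem asks whether a recurrent orbit can be made periodic by a small perturbation of the system. In the $C^1$ topology it was solved by Pugh~\cite{P}, and then by Pugh and Robinson~\cite{PR} for Hamiltonian flows. For geodesic flows the corresponding topology is the $C^2$ topology on metrics, and this case was left open in~\cite{PR}. The difficulty is that a perturbation of the metric is not local in the phase space: it acts on all the geodesics which cross its support, including the other parts of the orbit that one is trying to close.

Rifford~\cite{R} proved a closing lemma for conformal perturbations which are small in the $C^1$ topology. On surfaces much more is known: Irie~\cite{I} showed that closed geodesics are dense in the surface for $C^\infty$ generic metrics, and a smooth closing lemma in the unit tangent bundle is given in~\cite{SCL}. We know of no published closing lemma for $C^2$-small perturbations of a general metric in dimension $n\ge3$. The Hamiltonian closing lemma applies, but it uses perturbations which are arbitrary functions of the velocity.

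We consider perturbations that only involve a function $u$ and a $1$-form $A$ on the manifold. They define the Randers metric
$$F(v)=(1+u)\,|v|+A(v),$$
whose geodesics are the unit speed trajectories of a charged particle for the metric $(1+u)^2g$ and the magnetic field $dA$. We denote by $(\varphi_t)_{t\in\RR}$ the geodesic flow of $g$ on the unit tangent bundle $SM$.

\begin{maintheorem}
Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\ge2$, let $U\subset SM$ be a non-empty open set and let $\varepsilon>0$. Then there exist a smooth function $u$ and a smooth $1$-form $A$ such that $\|u\|_{C^2}<\varepsilon$, $\|A\|_{C^2}<\varepsilon$, and such that $F$ has a closed geodesic tangent to a vector of $U$.

Moreover, if $\varphi_t(U)\cap(-U)=\emptyset$ for all $t\in\RR$, then one can take $A=0$.
\end{maintheorem}

The second part applies as soon as the metric has a continuous symmetry.

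\begin{Cor}
Assume that $M$ is connected and that $g$ has a non-zero Killing field. Then for every non-empty open set $U\subset SM$, there are metrics conformal to $g$ and arbitrarily $C^2$-close to $g$ which have a closed geodesic tangent to a vector of $U$.
\end{Cor}

These statements fall short of the Riemannian $C^2$ closing lemma for an arbitrary metric. The form $A$ is used for one purpose only: to deflect differently two parts of the orbit which follow almost the same path in opposite directions. We do not know how to avoid this configuration in general.

The proof starts from a closed pseudo-orbit with many small jumps. A jump of size $\sigma$ can be removed by a $C^2$-small perturbation supported in a tube whose radius is of order $\sigma$, provided that the rest of the orbit leaves most of this tube free. This requires the total length to be much smaller than $1/\sigma$. The isoperimetric inequality only suggests a length of order $1/\sigma$. Our main tool (Theorem~\ref{t.short}) gains a power of $\sigma$, at suitable scales and for every volume-preserving system. It relies on the region growing method of Leighton and Rao~\cite{LR}, in the directed form of~\cite{S,ENSS}, which we apply at many successive scales.

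The other ingredients are a form of Pugh's linear lemma, proved here by a variational argument in the spirit of John's theorem~\cite{J}, and the shortcuts of Hayashi~\cite{H} and Bonatti and Crovisier~\cite{BC}. The idea of first building a curve and then a perturbation for which it is an extremal is taken from~\cite{R,FR}.

\paragraph{\bf Notations.}
We set $d=2n-2$. In Section~\ref{s.short}, where $d$ is arbitrary, $|W|$ is the Lebesgue measure of a set $W$ and $C$ denotes constants which depend on $d$ and on $\int\tau$. From Section~\ref{s.loops} on, $C$ denotes constants which only depend on $(M,g)$, whereas $C_N$ may also depend on the integer $N$ and on the disc $B$ introduced there.

\section{Short closed pseudo-orbits}\label{s.short}

Let $K=[0,1]^d$, let $f\colon K\to K$ be a map, defined almost everywhere, which preserves the Lebesgue measure, and let $\tau\colon K\to[1,\infty)$ be integrable. A \emph{$\sigma$-cycle} is a cyclic sequence $x_1,\dots,x_m$ such that $\|f(x_i)-x_{i+1}\|_\infty\le\sigma$ for each $i$. Its \emph{cost} is $\sum_i\tau(x_i)$.

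\begin{Theorem}\label{t.short}
Let $\beta_0=1-\frac1{100d}$. There exist arbitrarily small $\sigma>0$ for which some $\sigma$-cycle has cost at most $\sigma^{-\beta_0}$.
\end{Theorem}

\begin{Remark}\rm
Badly approximable translations of the torus, with $\tau=1$, show that the exponent cannot be smaller than $d/(d+1)$. We only use that $\beta_0<1$.
\end{Remark}

\subsection{Cutting a directed graph}

We divide $K$ into equal cubes of measure $\omega$, called \emph{cells}. Let $(x,z)$ be a pair of random points of $K$, with $x$ uniformly distributed. Each possible outcome $(x,z)$ defines an \emph{arrow} of cost $\tau(x)$ from the cell of $x$ to the cell of $z$.

\begin{Lemma}\label{l.cut}
Let $W$ be a union of at least four cells, in which every closed walk of arrows has cost larger than $G$. Then there is a union of cells $S\subset W$ such that $|W|/8\le|S|\le7|W|/8$ and
$$\PP(x\in S,\ z\in W\setminus S)\le\frac{9\ell}{G}\int_W\tau,\qquad\text{where }\ \ell=\log\Big(1+\frac1\omega\int_K\tau\Big).$$
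\end{Lemma}

\begin{proof}
We remove successively some sets from $W$. Let $W'$ be the part which remains at some stage and let $a$ be a cell of $W'$. For a cell $b\subset W'$, let $D^+(b)$ be the infimum of the costs of the walks in $W'$ from $a$ to $b$, and let $D^-(b)$ be the same for walks from $b$ to $a$, with $D^\pm(a)=0$. The sets $\{D^+\le G/3\}$ and $\{D^-\le G/3\}$ have only $a$ in common. Hence one of them has measure at most $|W'|/2+\omega$.

Assume that it is the first one. Let $E_t=\{D^+\le t\}$ and
$$V(t)=\omega+\EE\Big[\min\big(\tau(x),(t-D^+(x))_+\big)\,;\ x,z\in W'\Big].$$
When $x,z\in W'$ we have $D^+(z)\le D^+(x)+\tau(x)$. Therefore
$$V'(t)\ge\PP(x\in E_t,\ z\in W'\setminus E_t)\quad\text{for almost every }t.$$
Since $\log V(G/3)-\log V(0)\le\ell$, one of the sets $E=E_t$ with $t\le G/3$ satisfies
$$\PP(x\in E,\ z\in W'\setminus E)\le\frac{3\ell}{G}\Big(|E|+\EE[\tau(x);\,x\in E]\Big).$$
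We remove $E$ and say that it is of type $+$. In the other case, the symmetric argument gives a set $E$ of type $-$, which satisfies
$$\PP(x\in W'\setminus E,\ z\in E)\le\frac{3\ell}{G}\Big(|E|+\EE[\tau(x);\,x\in W,\ z\in E]\Big).$$
The sum of the right-hand sides over all the removed sets is at most $\frac{9\ell}G\int_W\tau$.

Let $S^\pm$ be the union of the removed sets of type $\pm$. We stop as soon as one of them has measure at least $|W|/8$. That measure is then at most $|W|/8+|W|/2+\omega\le7|W|/8$.

An arrow from $S^+$ to $W\setminus S^+$ starts in a set of type $+$. It ends either in the part which remained after this set was removed, or in a set of type $-$ removed earlier. In both cases it has been counted above. The same holds for the arrows from $W\setminus S^-$ to $S^-$. We thus take $S=S^+$ or $S=W\setminus S^-$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.short}}

Assume by contradiction that, for all small $\sigma$, every $\sigma$-cycle has cost larger than $\sigma^{-\beta_0}$. Let $J$ be a large integer and set
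$$\sigma_0=2^{-8J},\qquad\sigma_j=16^j\sigma_0\quad(0\le j\le J).$$
The cells are the dyadic cubes of side $\sigma_0$. Let $\cS_j$ be the set of vectors $\pm s\,e_i$, where $(e_i)$ is the canonical basis and $s\in[\sigma_0,\sigma_j]$ is a power of $2$. It has at most $CJ$ elements.

We will build partitions $\cP_0=\{K\},\cP_1,\dots,\cP_J$ into unions of cells. Their pieces will be too small for the size of their boundary.
\medskip

\noindent\emph{Construction.}
Assume that $\cP_{j-1}$ is built. Let $x$ be uniform in $K$ and let $y=f(x)$. Independently of $x$, let $\xi$ be equal to $0$ with probability $1/2$, and uniform in $\cS_j$ otherwise. We put $z=y+\xi$ if this point belongs to the same piece of $\cP_{j-1}$ as $y$, and $z=y$ otherwise. Since $\cS_j$ is symmetric, $z$ is uniform in $K$.

A closed walk of arrows is a $2\sigma_j$-cycle. We may thus apply Lemma~\ref{l.cut} with $G=(2\sigma_j)^{-\beta_0}$ and $\ell\le CJ$ to each piece $W$ of $\cP_{j-1}$. Dividing $W$ into $S$ and $W\setminus S$ defines $\cP_j$. The pieces of $\cP_j$ have measure between $8^{-j}$ and $(7/8)^j$. In particular they always contain at least four cells.
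\medskip

\noindent\emph{The flux between the pieces.}
Let $\phi_j$ be the probability that $x$ and $f(x)$ are separated by $\cP_j$. Let $c_j$ be the probability that $x$ and $z$ are separated by $\cP_j$ but not by $\cP_{j-1}$. Since $x$ and $z$ have the same law,
\begin{align*}
\PP(x\in W\setminus S,\ z\in S)&\le\PP(x\in S,\ z\notin S)\\
&\le\PP(x\in S,\ z\in W\setminus S)+\PP(x\in W,\ y\notin W).
\end{align*}
Summing over $W$ gives $c_j\le CJ\sigma_j^{\beta_0}+\phi_{j-1}$. As $\xi=0$ with probability $1/2$, we get
$$\phi_j\le\phi_{j-1}+2c_j\le3\phi_{j-1}+CJ\sigma_j^{\beta_0}.$$
Since $16^{\beta_0}\ge4$, it follows by induction that $\phi_j$ and $c_j$ are at most $CJ\sigma_j^{\beta_0}$. Hence $y$ and $z$ are separated by $\cP_j$ with probability at most
\begin{equation}\label{e.yz}
\phi_j+c_j+\phi_{j-1}\le CJ\sigma_j^{\beta_0}.
\end{equation}

\noindent\emph{The boundary of the pieces.}
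For a vector $\xi$, let $p_j(\xi)$ be the measure of the set of points $y$ such that $y$ and $y+\xi$ belong to $K$ and are separated by $\cP_j$. By convexity of $K$ we have $p_j(k\xi)\le k\,p_j(\xi)$ for all integers $k\ge1$. Each $\xi\in\cS_j$ is chosen with probability at least $1/(CJ)$, so that~\eqref{e.yz} gives
$$p_j(\xi)\le p_{j-1}(\xi)+CJ^2\sigma_j^{\beta_0}.$$
The numbers $a_j=\max_{\cS_j}p_j$ thus satisfy $a_0=0$ and $a_j\le16\,a_{j-1}+CJ^2\sigma_j^{\beta_0}$. Consequently $a_J/\sigma_J\le CJ^3\sigma_0^{\beta_0-1}$.

Let $s_*=2^{-\lfloor J/(10d)\rfloor}$, which is larger than $\sigma_J$. For every power $s\in[\sigma_0,s_*]$ of $2$ we obtain
\begin{equation}\label{e.per}
p_J(\pm s\,e_i)\le CJ^3\,s_*\,\sigma_0^{\beta_0-1}\le CJ^3\,2^{-J/(50d)}.
\end{equation}

\noindent\emph{Conclusion.}
Take $y$ uniform in $K$ and draw again, one at a time, the binary digits of its coordinates whose weight belongs to $[\sigma_0,s_*)$. There are at most $8Jd$ steps and each intermediate point is uniform. By~\eqref{e.per}, the final point $y'$ belongs to the same piece of $\cP_J$ as $y$ with a probability which tends to $1$ as $J\to\infty$.

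On the other hand, given $y$, the cell of $y'$ is uniform in a cube of side $s_*$. That probability is therefore at most $(7/8)^Js_*^{-d}\le(7/8)^J2^{J/10}$, which tends to $0$. This is a contradiction. \qed

\section{A linear lemma}

The next statement is a form of Pugh's lemma~\cite{P,PR}. It allows one to split a jump into $N$ small steps, each one in a direction of minimal expansion.

\begin{Lemma}\label{l.linear}
Let $T_1,\dots,T_N\in GL(d,\RR)$. There exist $L\in SL(d,\RR)$, numbers $m_k>0$ and non-negative symmetric matrices $P_k$ of trace $1$ such that:
\begin{itemize}
\item[--] $P_1+\dots+P_N=\frac Nd\,\mathrm{Id}$;
\item[--] $|T_kL^{-1}\xi|\ge m_k|\xi|$ for all $\xi\in\RR^d$, with equality on the image of $P_k$.
\end{itemize}
\end{Lemma}

\begin{proof}
The function $L\mapsto\sum_k\log\|LT_k^{-1}\|$ tends to $+\infty$ at infinity in $SL(d,\RR)$. Let $L$ be a minimum, and let $A_k=LT_k^{-1}$ and $m_k=\|A_k\|^{-1}$. Then $|A_k^{-1}\xi|\ge m_k|\xi|$, with equality on the top eigenspace $E_k$ of $A_kA_k^{\mathsf T}$.

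Let $S$ be a symmetric matrix with zero trace. The right derivative at $t=0$ of $\log\|e^{tS}A_k\|$ is the maximum of $\langle S\xi,\xi\rangle$ over the unit vectors $\xi\in E_k$. By minimality, the sum over $k$ of these maxima is non-negative.

Consider the compact convex set of all sums $P_1+\dots+P_N$, where $P_k$ is non-negative, symmetric, of trace $1$ and with image in $E_k$. Its elements have trace $N$. If it did not contain $\frac Nd\mathrm{Id}$, there would be a symmetric matrix $S$ with zero trace such that $\mathrm{tr}(SP)<0$ for all its elements $P$. This contradicts the previous paragraph.
\end{proof}

\section{Loops of geodesic segments}\label{s.loops}

We may assume that $U$ contains no periodic vector. We fix $v_0\in U$ and denote its geodesic by $\gamma_0$. The orbit of $v_0$ is disjoint from the orbit of $-v_0$: if $\varphi_t(v)=-v$, then $\varphi_{t/2}(v)=-\varphi_{t/2}(v)$, which is absurd.

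\subsection{The \emph{slabs}}

Consider Fermi coordinates $(t,y)\in[0,1]\times\RR^{n-1}$ along a geodesic segment of length $1$. The geodesics which are $C^1$-close to the axis are the graphs $y=c(t)$ of the solutions of an equation
$$c''=G(t,c,c').$$
The \emph{state} of such a geodesic is $(c(0),c'(0))\in\RR^d$.

Let $\kappa\le1/64$ be a small constant depending only on $n$, given by Lemma~\ref{l.steer} below. Multiplying $g$ by a large constant, which does not affect the Main Theorem, we can assume that the injectivity radius is larger than $10$ and that $G$ is $\kappa$-Lipschitz in $(c,c')$ on a fixed ball $\cV$ centered at $0$. Indeed the derivative of $G$ on the axis is given by the curvature. The derivatives of $G$ and of the metric in these coordinates are bounded independently of the segment.

Let $N$ be a large integer. For $1\le k\le N$, the \emph{slab} $k$ is the Fermi chart along $\gamma_0([2k,2k+1])$. Different slabs may intersect in $M$.

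\subsection{The disc $B$}

Take a small disc through $v_0$ transverse to the flow, with coordinates centered at $v_0$ in which the measure induced by the Liouville measure has constant density. Let $\Pi_k(x)$ be the state in slab $k$ of the geodesic issued from a point $x$ of the disc. We apply Lemma~\ref{l.linear} to the matrices $D\Pi_k(0)$, change the coordinates by $L$, and then dilate them by a large factor. The closed ball of radius $3$ now represents a very small disc $B\subset U$. After multiplying the numbers $m_k$ by the same small constant, we have for all $x,x'\in B$:
\begin{align}
|\Pi_k(x)-\Pi_k(x')|&\ge\tfrac12m_k|x-x'|,\label{e.lower}\\
|\Pi_k(x)-\Pi_k(x')|&\le2m_k|x-x'|\quad\text{if }x-x'\in\operatorname{Im}P_k.\label{e.upper}
\end{align}

We choose $B$ small enough so that all these states are very close to $0$ and so that $\cT=\varphi_{[-1,2N+2]}(B)$ is an embedded flow box disjoint from $-\cT$. We denote by $\cT_k$ the part of $\cT$ which corresponds to slab $k$. The disc $-B$ is identified with $B$ by $v\mapsto-v$.

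\subsection{A \emph{sparse} loop}

\begin{Definition}
Let $0<\theta\le1$. A \emph{$\theta$-loop} is a cyclic sequence of non-trivial orbit segments, the $i$-th one going from $x_i$ to $y_{i+1}$, with the following property. For each $i$, the vectors $y_i,x_i$ both belong to $B$ or both belong to $-B$, and their coordinates satisfy
$$|x_i-y_i|\le\theta,\qquad|x_i|,|y_i|\le1+\theta.$$
Its \emph{length} is the total duration of the segments. We denote by $T(\theta)$ the infimum of the lengths of the $\theta$-loops.
\end{Definition}

A \emph{pass} of a loop is a moment when it meets $B$ (positive pass) or $-B$ (negative pass). It has an arrival point $y$ and a departure point $x$, which coincide unless the pass is one of the \emph{junctions} $(y_i,x_i)$. Consecutive passes are separated by a time at least $1$. In particular $T(\theta)\ge1$.

Let $\beta=(1+\beta_0)/2$, which is smaller than $1$.

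\begin{Proposition}\label{p.sparse}
There exist $\rho>0$ and a $\rho$-loop of length at most $2T(\rho)$ such that $\rho$ and $\rho\,T(\rho)$ are arbitrarily small, and such that for all $|p|\le1+2\rho$ and $\theta\ge\rho$, at most $32(\theta/\rho)^\beta$ passes have their arrival point within distance $\theta$ of $p$.
\end{Proposition}

\begin{proof}
Take a cube of side $1/\sqrt d$ centered at the origin of $B$. The first return map to this cube preserves the Lebesgue measure, and its return time is integrable because $SM$ has finite volume. Theorem~\ref{t.short} thus gives $\liminf_{\sigma\to0}\sigma^\beta T(\sigma)=0$.

Choose $\sigma$ such that $\sigma^\beta T(\sigma)$ is very small, and then $\rho\in[\sigma,1]$ such that
\begin{equation}\label{e.scale}
\rho^\beta T(\rho)\le2\,\theta^\beta T(\theta)\quad\text{for all }\theta\in[\sigma,1].
\end{equation}
Then $\rho^\beta T(\rho)$ is very small, and so are $\rho$ and $\rho\,T(\rho)$. We take any $\rho$-loop of length at most $2T(\rho)$.

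Assume first that $4\theta\le1$ and that $k$ passes with the same sign arrive within distance $\theta$ of $p$. They cut the loop into $k$ parts, and each part is a $4\theta$-loop. By~\eqref{e.scale},
$$k\le\frac{2T(\rho)}{T(4\theta)}\le4\Big(\frac{4\theta}\rho\Big)^\beta\le16\Big(\frac\theta\rho\Big)^\beta.$$
If $4\theta>1$, the total number of passes is at most $2T(\rho)\le\rho^{-\beta}\le4(\theta/\rho)^\beta$.
\end{proof}

It is essential that the constant $32$ does not depend on $N$ or on $B$.

\section{Small and isolated jumps}\label{s.jumps}

\subsection{The \emph{strands}}

We spread each jump of the loop over the $N$ slabs. To each pass we associate a pair $(z_0,z_N)$: it is $(y,x)$ for a positive pass and $(x,y)$ for a negative one. We then set
$$z_k=z_0+\tfrac dN(P_1+\dots+P_k)(z_N-z_0).$$
The matrices $\frac dN(P_1+\dots+P_k)$ lie between $0$ and $\mathrm{Id}$, so that each $z_k$ is within distance $\rho$ of the arrival point $y$.

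A positive pass is replaced by a path which arrives along the geodesic of $z_0$, switches in slab $k$ from the geodesic of $z_{k-1}$ to the geodesic of $z_k$, and leaves along the geodesic of $z_N$. A negative pass is replaced by the same path traversed backwards.

We obtain a \emph{closed pseudo-geodesic}: a cyclic sequence of geodesic arcs, separated by crossings of slabs that we call \emph{strands}. A strand has a \emph{sign}, a \emph{position} (the state of the geodesic along which it enters the slab) and a \emph{target} (the state of the geodesic along which it leaves). The \emph{distance} $D(s,s')$ between two strands of the same slab is the distance between their positions. All the crossings of $\pm\cT_k$ are recorded as strands, including those whose position and target coincide.

Let $\rho_k=m_k\rho$. By~\eqref{e.upper}, the position and the target of a strand of slab $k$ are at distance at most $2d\rho_k/N$.

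Let $s_0$ be a strand of slab $k$ which comes from a junction, and let $\Pi_k(p)$ be its position, so that $|p|\le1+2\rho$. If $D(s_0,s)\le\theta$ with $\theta\ge\rho_k$, then by~\eqref{e.lower} the p of $s$ arrives within distance $3\theta/m_k$ of $p$. Proposition~\ref{p.sparse} gives
\begin{equation}\label{e.count}
\#\{s:\ D(s_0,s)\le\theta\}\le100\,(\theta/\rho_k)^\beta\qquad\text{for }\theta\ge\rho_k.
\end{equation}

\subsection{The \emph{clusters}}

We join two strands of slab $k$ when their distance is at most $\rho_k/100$. A \emph{cluster} is a connected component which contains a strand coming from a junction. By~\eqref{e.count} applied with $\theta=\rho_k$, a cluster has at most $100$ strands, all within distance $\rho_k$ of that strand. Hence~\eqref{e.count} holds with the constant $200$ around any strand $s$ of a cluster.

Summing over dyadic values of the distance and using $\beta<1$, we get
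\begin{equation}\label{e.sum}
\sum_{s'}\frac1{D(s,s')}\le\frac C{\rho_k},
\end{equation}
where the sum runs over the strands of slab $k$ which are not in the cluster of $s$.

\begin{Proposition}\label{p.isolated}
Let $\Lambda\ge1$ and $\eta=2d(\Lambda+1)^{100}/N$. After shortening the closed pseudo-geodesic, one can associate to each cluster of slab $k$ a number $0<\delta\le\eta\rho_k$ in such a way that:
\begin{itemize}
\item[\rm(a)] the position and the target of each strand of the cluster are at distance at most $\delta$, and they coincide for the strands which belong to no cluster;
\item[\rm(b)] two strands of the cluster with the same sign are at distance larger than $\Lambda\delta$.
\end{itemize}
The estimate~\eqref{e.sum} still holds, and one of the geodesic arcs meets $B$ or $-B$.
\end{Proposition}

\begin{proof}
We start with $\delta=2d\rho_k/N$ for each cluster, so that (a) holds. Assume that (b) fails for two strands $s,s'$ of a cluster. We keep only the part of the pseudo-geodesic which begins after $s$ and ends before $s'$. We close it by a strand whose position is that of $s'$ and whose target is that of $s$, and we multiply the number $\delta$ of this cluster by $\Lambda+1$. Property (a) is preserved.

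Such a shortcut creates no new position and removes at least one strand from the cluster. It is thus performed at most $100$ times in each cluster. When the process stops, (b) holds, and~\eqref{e.sum} remains true since we have only removed terms.

Finally, a positive strand of slab $k$ is still preceded by strands of the slabs $k-1,\dots,1$, and before them by an arc which meets $B$. In the same way, a negative strand is followed by an arc which meets $-B$.
\end{proof}

Two strands of a cluster are \emph{twins} if they have opposite signs and if their distance is at most $\Lambda\delta/2$. By (b), a strand has at most one twin.

\section{Proof of the Main Theorem}

We first turn the pseudo-geodesic into a smooth closed curve, which is bent only at places that are far from the rest of the curve (twins excepted). We then define $u$ and $A$.

\subsection{Two lemmas in a slab}

\begin{Lemma}\label{l.two}
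Let $c_1,c_2$ be two geodesics of a slab whose states are at distance $D$. For each $r>0$, the set $\{t:|c_1(t)-c_2(t)|\le r\}$ is contained in an interval of length $Cr/D$.
\end{Lemma}

\begin{proof}
The difference $w=c_1-c_2$ satisfies $|w''|\le\kappa|(w,w')|$. Hence $D/4\le|(w,w')|\le4D$ on $[0,1]$. We may assume that $r\le D/8$. If $|w(t_0)|\le r$, then $|w'(t_0)|\ge D/8$, whereas $|w'(t)-w'(t_0)|\le4\kappa D\le D/16$ for all $t$. Therefore $|w(t)|\ge|t-t_0|D/16-r$.
\end{proof}

\begin{Lemma}\label{l.steer}
If $\kappa$ and $\kappa_0$ are small enough, depending only on $n$, the following holds. Let $\psi\colon[0,1]\to[0,1]$ be smooth, supported in $[\frac14,\frac34]$, and such that $\int\psi\ge\frac12-\kappa_0$. Let $c_1,c_2$ be geodesics whose states are close to $0$ and at distance at most $\delta$.

Then there are $p,q\in\RR^{n-1}$ with $|p|+|q|\le C\delta$ and a solution of
$$c''=G(t,c,c')+\psi(t)(p+tq)$$
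which coincides with $c_1$ on $[0,\frac14]$ and with $c_2$ on $[\frac34,1]$. It is $C\delta$-close to $c_1$ and $c_2$ in the $C^1$ topology.
\end{Lemma}

\begin{proof}
Consider the map which sends $(p,q)$ to $(c(1),c'(1))$, where $c$ is the solution with the initial data of $c_1$. For $G=0$ and $\psi=\mathbf 1_{[1/4,3/4]}$ this map is affine and invertible. In general, as long as the solution stays in $\cV$, its derivative differs from this fixed linear isomorphism by $O(\kappa+\kappa_0)$. Its value at $0$ is $O(\delta)$-close to $(c_2(1),c_2'(1))$. One concludes by the inverse function theorem and Gronwall's inequality.
\end{proof}

\subsection{The \emph{free times}}

The parameters are chosen in the following order: a small number $\varepsilon_1$, depending on $\varepsilon$; then $\Lambda$ large; then $N$ large, so that $\eta$ is small; then the disc $B$; and finally $\rho$, given by Proposition~\ref{p.sparse}.

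To a cluster of slab $k$ we associate the radius $r=\delta/\varepsilon_1$. It is at most $R_k=\eta\rho_k/\varepsilon_1$. The number $R=\max_kR_k$ satisfies $R\le C_N\rho$.

For each strand $s$, let $c_s$ be the geodesic whose state is the position of $s$. Let $s$ belong to a cluster of slab $k$. A time $t\in[\frac14,\frac34]$ is \emph{blocked} for $s$ in each of the following cases.
\begin{enumerate}
\item[(1)] $|c_s(t)-c_{s'}(t)|\le5r$ for a strand $s'\ne s$ of the same cluster which is not the twin of $s$.
\item[(2)] $|c_s(t)-c_{s'}(t)|\le5R_k$ for a strand $s'$ of slab $k$ outside the cluster.
\item[(3)] The point $(t,c_s(t))$ is within distance $10R$ of one of the geodesic arcs of the pseudo-geodesic, or of the segment $c_{s'}$ of a strand of another slab.
\end{enumerate}

\begin{Lemma}\label{l.free}
With the choices above, the $2r$-neighborhood of the set of blocked times has measure smaller than $\kappa_0/2$.
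\end{Lemma}

\begin{proof}
We cover the blocked times by intervals of length at least $r$, and we bound the sum of their lengths.

In case (1) there are at most $100$ strands, all at distance larger than $\Lambda\delta/2$ from $s$. By Lemma~\ref{l.two} they contribute at most $Cr/(\Lambda\delta)=C/(\varepsilon_1\Lambda)$.

In case (2), Lemma~\ref{l.two} and~\eqref{e.sum} give the bound $CR_k/\rho_k=C\eta/\varepsilon_1$.

In case (3), the curves involved are covered by at most $C_NT(\rho)$ geodesic segments of length at most $1$, whose tangent vectors avoid the interior of $\pm\cT_k$. On the other hand the position of $s$ is $\Pi_k(p)$ with $|p|\le2$. Hence for $t\in[\frac14,\frac34]$ the tangent vector of $c_s$ is at distance at least $1/C_N$ from the complement of $\cT_k$. When $\rho$ is small, each of these segments can therefore only approach $(t,c_s(t))$ with an unoriented angle at least $1/C_N$. It thus blocks at most $C_N$ intervals of length $C_NR$. The total contribution is at most $C_N\,\rho\,T(\rho)$.

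The three bounds are made small by the successive choices of $\Lambda$, $N$ and $\rho$.
\end{proof}

\subsection{The closed curve}

Let $s$ be a strand of a cluster. By Lemma~\ref{l.free}, there is a function $\psi$ as in Lemma~\ref{l.steer} whose support contains no blocked time and which satisfies $|\psi'|\le C/r$ and $|\psi''|\le C/r^2$. Lemma~\ref{l.steer} provides a graph $\tilde c_s$ which joins the position and the target of $s$, in the direction given by its sign. It satisfies
\begin{equation}\label{e.force}
\tilde c_s''=G(t,\tilde c_s,\tilde c_s')+h_s(t),\qquad|h_s^{(j)}|\le C\delta\,r^{-j}\quad(j=0,1,2).
\end{equation}
If $\varepsilon_1$ is small, then $|\tilde c_s-c_s|\le C\delta\le r$. By~\eqref{e.force}, the derivatives of $\tilde c_s$ up to order $3$ are bounded by $C$.

The graphs $\tilde c_s$, the strands which belong to no cluster and the geodesic arcs form together a smooth closed curve $\gamma$. It is tangent to a vector of $B$ or of $-B$. Consider the compact sets
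$$Z_s=\{(t,y):\ t\in\operatorname{supp}h_s,\ |y-\tilde c_s(t)|\le r\}.$$
The definition of the blocked times gives the following property.

\begin{itemize}
\item[$(\ast)$] \emph{The only parts of $\gamma$ which can meet $Z_s$ are the strand $s$ and its twin. Two sets $Z_s$, $Z_{s'}$ with $s\neq s'$ are disjoint unless $s$ and $s'$ are twins.}
\end{itemize}

\subsection{The perturbation}

For each strand $s$ of a cluster we define, in its slab, a Lagrangian
$$L_s(x,v)=a_s(x)\,q_s(x,v).$$

If $s$ has no twin, we take $q_s(x,v)=|v|$. If it has a twin $s'$, we consider at the point $(t,y)$ the vector whose coordinates are opposite to those of the velocity of $\gamma$ at the point $(t,\tilde c_{s'}(t))$. We normalize it and obtain a unit vector field $e_s$, whose derivatives up to order $2$ are bounded by $C$. We then take
$$q_s(x,v)=|v|+\langle e_s(x),v\rangle.$$
This function is non-negative and vanishes on the velocities of the twin. Its differential thus vanishes there too. Consequently, for any function $a_s$, \emph{the Lagrangian $L_s$ does not contribute to the Euler--Lagrange equation along the twin of $s$}. Along $s$ itself, the velocity is close in direction to $e_s$, so that $q_s\ge|v|$ in both cases.

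We now choose $a_s$. Parametrized by $t$, the length of a graph is given by the Lagrangian $\lambda(t,y,w)=|(1,w)|$. By~\eqref{e.force}, its Euler--Lagrange expression along $\tilde c_s$ is
$$\partial_y\lambda-\tfrac d{dt}\,\partial_w\lambda=-H_s(t)\,h_s(t),\qquad\text{where }H_s=\partial_w^2\lambda(t,\tilde c_s,\tilde c_s').$$
Let $\bar q_s(t)$ be the value of $q_s$ on the vector $\pm(1,\tilde c_s'(t))$, the sign being that of $s$. If $a_s$ vanishes on the graph of $\tilde c_s$, the Euler--Lagrange expression of $L_s$ along this graph is $\bar q_s\,\partial_ya_s$.

We fix a smooth function $\chi$ on $\RR^{n-1}$, equal to $1$ near $0$ and supported in the unit ball, and we set
$$a_s(t,y)=\frac{\big\langle H_s(t)h_s(t),\,y-\tilde c_s(t)\big\rangle}{\bar q_s(t)}\ \chi\Big(\frac{y-\tilde c_s(t)}r\Big).$$
The two expressions then cancel. The function $a_s$ is supported in $Z_s$. By~\eqref{e.force} and the bounds on $\tilde c_s$ and $e_s$,
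$$|a_s|\le C\delta r,\qquad|Da_s|\le C\delta,\qquad|D^2a_s|\le C\delta/r=C\varepsilon_1.$$

We finally define
$$u=\sum_sa_s,\qquad A=\sum_{s\text{ with a twin}}a_s\,\langle e_s,\cdot\,\rangle,\qquad\text{so that}\qquad F=|v|+\sum_sL_s.$$
By $(\ast)$, each point of $M$ belongs to the support of at most two functions $a_s$. Hence $\|u\|_{C^2}$ and $\|A\|_{C^2}$ are at most $C\varepsilon_1$, which is smaller than $\varepsilon$ for a suitable $\varepsilon_1$.

The Euler--Lagrange expression is linear in the Lagrangian. By $(\ast)$ and the property of twins, each $L_s$ only contributes along the strand $s$, where it cancels the contribution of the length. Everywhere else $\gamma$ is a geodesic of $g$. Since $F$ is positively homogeneous, the equations in the variables $y$ imply the remaining one. Thus $\gamma$ is a closed geodesic of $F$.

If $\gamma$ is tangent to a vector of $B\subset U$, the first part of the Main Theorem is proved. Otherwise it is tangent to a vector of $-B$, and we reverse its orientation and replace $A$ by $-A$.

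Assume finally that $\varphi_t(U)\cap(-U)=\emptyset$ for all $t$. Then no orbit meets both $B$ and $-B$, so that all the passes of the loop have the same sign. There are no twins and $A=0$. This concludes the proof of the Main Theorem. \qed

\section{Metrics with a Killing field}

We deduce the Corollary. Let $X$ be a non-zero Killing field. Since $M$ is connected, the zero set of $X$ has empty interior. The function $I(v)=\langle X,v\rangle$ is therefore non-zero on a dense open subset of $SM$. It is invariant under the geodesic flow and satisfies $I(-v)=-I(v)$.

After reducing $U$, we can assume that $I$ does not vanish and has constant sign on $U$. Then $I$ has this sign on each set $\varphi_t(U)$ and the opposite sign on $-U$. The second part of the Main Theorem gives a $C^2$-small function $u$ such that $(1+u)^2g$ has a closed geodesic tangent to a vector of $U$. \qed

\begin{Remark}\rm
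The same proof applies to every metric whose geodesic flow has a continuous first integral which is odd in $v$ and non-zero on a dense set.
\end{Remark}

\end{document}
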